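\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem,geometry,microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Nc}{\mathcal{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Crowdedness conjecture}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheoremstyle{par}{}{}{}{}{}{.}{ }{}
\theoremstyle{par}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}
\renewcommand{\theequation}{\thetheorem.\alph{equation}}

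\begin{document}

\title{Gaps in the index set of an almost complex circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the circle act with isolated fixed points on a closed almost complex manifold of dimension \(2n\), and let \(N_i\) be the number of fixed points with exactly \(i\) negative weights.
The crowdedness conjecture predicts that the integers \(i\) with \(N_i\neq 0\) form an interval.
We disprove it in every dimension \(2n\ge 12\).
More precisely, we show that the numbers \(N_i\) for \(i<\lfloor n/3\rfloor\) can be prescribed arbitrarily.
The proof is a descending induction on the index, carried out in the ring of fixed point data of unitary circle manifolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The indices of the fixed points}
How much of Morse theory survives for a circle action that has no moment map?
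Let \(M\) be a closed almost complex manifold of dimension \(2n>0\), with a circle action that preserves the almost complex structure and has a finite nonempty fixed set.
The tangent space at a fixed point is described by \(n\) nonzero integers, its \emph{weights}.
The number of negative weights is the \emph{index} of the point.
We write \(N_i\) for the number of fixed points of index \(i\), and call \(\{i : N_i\neq 0\}\) the \emph{index set} of the action.
These numbers depend only on the Chern numbers of \(M\), because its Hirzebruch genus is
\[
\chi_y(M)=\sum_{i=0}^n N_i\,(-y)^i
\]
by results of Kosniowski \cite{Ko70} and Hattori--Taniguchi \cite{HT}.

For a Hamiltonian action on a symplectic manifold, the moment map is a perfect Morse function.
Then \(N_i\) is the Betti number \(b_{2i}(M)\), so every index occurs.
In general some indices may be missing: the standard actions on \(S^6\) have index set \(\{1,2\}\).
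Two restrictions hold for all actions.
The first is the symmetry \(N_i=N_{n-i}\), obtained by reversing the action in the formula above.
The second is that the index set contains two consecutive integers.
This was proved by Kosniowski \cite{Ko74} for holomorphic vector fields, and by Jang \cite{Ja17} for almost complex manifolds (see also Jang--Tolman \cite{JT}).
The following strengthening is proposed in Jang's work on Kosniowski's conjecture \cite{Ja19}.

\begin{conj}
If there are fixed points of indices \(i\) and \(j\), then there is a fixed point of each index between \(i\) and \(j\).
\end{conj}

Our main result shows that nothing of this kind holds outside the middle third of the range of indices.

\begin{thm}\label{th:main}
Let \(n\ge 3\) and \(m=\lfloor n/3\rfloor\), and let \(a_0,\ldots,a_{m-1}\) be nonnegative integers.
There is a closed connected almost complex manifold of dimension \(2n\), carrying an effective circle action with isolated fixed points, such that
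\[
N_i=N_{n-i}=a_i \quad\text{for } 0\le i<m,
\qquad\text{and}\qquad
N_i>0 \quad\text{for } m\le i\le n-m.
\]
\end{thm}

\begin{cor}\label{cor:main}
Every subset of \(\{0,\ldots,n\}\) that is stable under \(i\mapsto n-i\) and contains \(\{m,\ldots,n-m\}\) is an index set.
In particular, the crowdedness conjecture is false in every dimension \(2n\ge 12\).
\end{cor}

For instance \(\{0,2,3,4,6\}\) is an index set in dimension \(12\).
In higher dimensions, both the length of a gap and the number of gaps can grow linearly with \(n\).

\subsection{Prescribing the weights}
The construction also controls the weights at all the fixed points outside the middle third.
Theorem~\ref{th:main} is a consequence of the next statement, a more general form of which is proved as (\ref{th:general}).

\begin{thm}\label{th:weights}
For each \(n\ge 3\) there is an integer \(s\) with the following property.
Let \(V_1,\ldots,V_k\) be \(n\)-tuples of integers, each having fewer than \(m=\lfloor n/3\rfloor\) negative entries.
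Assume that in each tuple the absolute values of the entries are distinct primes \(\ge s\).
Then there is a closed connected almost complex manifold of dimension \(2n\), carrying an effective circle action with isolated fixed points, such that:
\begin{enumerate}[label=(\roman*)]
\item exactly \(2k\) fixed points have index outside \([m,n-m]\), and their weights are \(V_1,\ldots,V_k,-V_1,\ldots,-V_k\),
\item every index in \([m,n-m]\) occurs.
\end{enumerate}
\end{thm}

\subsection{Remarks}
\begin{para}
For \(2n\le 6\) the conjecture follows from the two restrictions recalled above.
We do not decide it in dimensions \(8\) and \(10\).
We also do not know whether a gap can occur inside the middle third.
\end{para}

\begin{para}
Some condition on the weights is needed in Theorem~\ref{th:weights}.
Indeed, if \(w\) is the smallest positive weight of an action, then \(w\) occurs at the points of index \(i\) as often as \(-w\) occurs at the points of index \(i+1\) \cite[Proposition~2.2]{JT}.
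So when \(N_1=0\), no point of index \(0\) has the weight \(1\).
\end{para}

\begin{para}
Our examples have many fixed points in the middle third, and we do not estimate their number.
They have no bearing on Kosniowski's conjectured lower bound for the total number of fixed points.
\end{para}

\begin{para}
Several of the tools are classical.
Recording fixed points as monomials in a polynomial ring is standard in equivariant bordism, see tom Dieck \cite{tD}.
The twisting construction of (\ref{lemm:twist}) is a form of the Conner--Floyd operation \(\Gamma\), which was used for circle actions by Kosniowski--Yahia \cite{KY} and Sinha \cite{Si}.
In (\ref{prop:realize}) we pass from a stable complex structure with positive signs to an almost complex structure by obstruction theory, as Kustarev \cite{Ku} did for quasitoric manifolds.
\end{para}

\subsection{Strategy of the proof}
The fixed point data of unitary circle manifolds form a subring \(\Zc\) of the polynomial ring in variables \(x_w\), one for each nonzero integer \(w\).
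The elements with nonnegative coefficients come from almost complex manifolds.
So we need to cancel all the monomials of certain indices while keeping the other coefficients nonnegative.

We deal with signs first.
A monomial is called \emph{central} if it is the monomial of a fixed point in some almost complex manifold whose indices all lie in \([m,n-m]\).
A negative coefficient in front of such a monomial can be removed by adding copies of that manifold.
We may therefore compute modulo the subgroup generated by \(\Zc\) and the central monomials.
Starting from \(S^6\) and using blow-ups, we obtain many central monomials in dimension six, and then in all dimensions by taking products.
This is the origin of the ratio \(1/3\).

We then move away from the middle third, one index at a time.
Blowing up a fixed point with weights \((a,b)\) on a complex surface changes the fixed point data by a polynomial \(K(a,b)\).
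When \(a\) and \(b\) have opposite signs, its three monomials have index one.
When they are both positive, two of the monomials have index zero.
Bundles over products of projective lines relate the first case to the second.
In this way, vanishing in index \(l+1\) allows us to change the positive weights of a monomial of index \(l\).
We change them until the monomial becomes the lowest fixed point of a product \((S^6)^l\times (S^2)^{n-3l}\).
Apart from the highest one, all the other fixed points of this product have been dealt with already.

\subsection{Organization of the paper}
In \S\ref{sect:data} we introduce the ring \(\Zc\) and prove all the geometric facts that we need.

In \S\ref{sect:central} we construct central monomials.

In \S\ref{sect:induction} we perform the induction on the index.

In \S\ref{sect:conclusion} we deduce the results stated above.

\section{Fixed point data}\label{sect:data}
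Manifolds and actions are smooth.
Unless we say otherwise, manifolds are closed but may be disconnected.

\subsection{The ring of realizable polynomials}

\begin{para}
Let \(T\) be a compact torus.
A \emph{unitary \(T\)-manifold} is a \(T\)-manifold \(M\) of dimension \(2n\) with an invariant complex structure on \(TM\oplus\Rr^{2j}\) for some \(j\ge 0\), where \(T\) acts trivially on \(\Rr^{2j}\).
It is \emph{almost complex} if \(j=0\).

Let \(x\) be an isolated fixed point.
Then \(\Rr^{2j}\) is the fixed subspace of \(T_xM\oplus \Rr^{2j}\), and \(T_xM\) is its only invariant complement.
So both are complex subspaces.
The first defines the \emph{sign} \(\varepsilon(x)\), which is \(1\) if its complex orientation is the standard one, and \(-1\) otherwise.
(The sign is \(1\) when \(j=0\).)
The second defines the weights at \(x\).
\end{para}

\begin{definition}
Let \(\Mc=\Zz[x_w : w\in\Zz\smallsetminus\{0\}]\), and let \(\Mc_n\) be its part of degree \(n\).
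The \emph{fixed point data} of a unitary \(S^1\)-manifold \(M\) of dimension \(2n\) with isolated fixed points is
\[
[M]=\sum_{x\in M^{S^1}}\varepsilon(x)\,x_{w_1(x)}\cdots x_{w_n(x)}\in\Mc_n,
\]
where \(w_1(x),\ldots,w_n(x)\) are the weights at \(x\).
We denote by \(\Zc_n\subset\Mc_n\) the set of all such elements.
\end{definition}

\begin{para}
The \emph{weights} of a monomial \(x_{w_1}\cdots x_{w_n}\) are \(w_1,\ldots,w_n\), counted with multiplicity.
Its \emph{index} is the number of negative weights.
For \(F\in\Mc\) we write \(F\ge 0\) if all the coefficients of \(F\) are nonnegative.
The \emph{conjugate} \(\overline{F}\) is the image of \(F\) under \(x_w\mapsto x_{-w}\).
\end{para}

\begin{para}\label{p:ring}
Disjoint unions and products of manifolds give sums and products of fixed point data.
Adding a summand \(\Rr^2\) with the opposite complex structure reverses all the signs.
Hence \(\Zc=\bigoplus_n\Zc_n\) is a subring of \(\Mc\).
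Composing an action with \(z\mapsto z^d\) shows that \(\Zc\) is stable under \(x_w\mapsto x_{dw}\) for each \(d\neq 0\), and in particular under conjugation.
\end{para}

\begin{example}\label{ex:basic}
The complex projective line \(\Pp^1\) gives, for \(a\ne0\),
\[
C(a)=x_a+x_{-a}\in\Zc_1.
\]
The maximal torus of \(SU(3)\) acts on the almost complex manifold \(S^6=G_2/SU(3)\) with two fixed points.
When \(a,b,a+b\) are nonzero, this gives
\[
S(a,b)=x_ax_bx_{-a-b}+x_{-a}x_{-b}x_{a+b}\in\Zc_3.
\]
Finally, let the torus of rank two act on \(\Pp^1\times\Pp^1\) in the usual way.
Consider the disjoint union of its blow-up at a fixed point and of a copy of \(\Pp^1\times\Pp^1\) with all signs reversed.
When \(a,b,a-b\) are nonzero, restricting the action along the homomorphism \(z\mapsto (z^a,z^b)\) gives
\[
K(a,b)=x_ax_{b-a}+x_bx_{a-b}-x_ax_b\in\Zc_2.
\]
\end{example}

\begin{para}
For positive integers \(a,b\), the three monomials of
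\begin{equation}\label{eq:mixed}
K(a,-b)=x_ax_{-a-b}+x_{a+b}x_{-b}-x_ax_{-b}
\end{equation}
have index one.
For positive integers \(c,d\), expanding both sides shows that
\begin{equation}\label{eq:KC}
K(d,-c)-K(d,c+d)=x_d\big(C(c+d)-C(c)\big).
\end{equation}
\end{para}

\subsection{Twisting}

\begin{para}
Let \(Y\) be a unitary \(T\)-manifold with isolated fixed points.
We call \(\xi\in\Hom(S^1,T)\) \emph{generic} if the induced circle action on \(Y\) has isolated fixed points.
In that case we write \(Y(\xi)\in\Zc\) for its fixed point data.
The family \(K(a,b)\) of (\ref{ex:basic}) is of this form.
\end{para}

\begin{lemma}\label{lemm:twist}
Let \(v_1,\ldots,v_k\) be nonzero integers and \(\xi,\eta_1,\ldots,\eta_k\in\Hom(S^1,T)\).
For \(A\subset\{1,\ldots,k\}\) set \(\xi_A=\xi+\sum_{i\in A}v_i\eta_i\), and assume that every \(\xi_A\) is generic.
Then \(\Zc\) contains the elements
\begin{equation}\label{eq:bundle}
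\sum_A\ \prod_{i\in A}x_{v_i}\prod_{i\notin A}x_{-v_i}\cdot Y(\xi_A)
\end{equation}
and
\begin{equation}\label{eq:difference}
x_{v_1}\cdots x_{v_k}\sum_A(-1)^{|A|}\,Y(\xi_A).
\end{equation}
\end{lemma}
\begin{proof}
Let the circle act on the \(i\)-th factor of \((\Pp^1)^k\) with weights \(v_i\) and \(-v_i\) at the two poles.
That factor carries an equivariant line bundle with weight \(v_i\) at the first pole and \(0\) at the second.
The product of the unit circle bundles is an equivariant principal \((S^1)^k\)-bundle over \((\Pp^1)^k\).
Let \(E\) be the associated bundle with fiber \(Y\), where \((S^1)^k\) acts on \(Y\) through \(\eta_1,\ldots,\eta_k\).
As \(T\) is abelian, it acts on the fibers of \(E\), and we multiply the circle action by the fiberwise action of \(\xi\).

The complex structure of the base and the stable complex structure along the fibers make \(E\) a unitary \(S^1\)-manifold.
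Consider the fixed point of the base whose \(i\)-th coordinate is the first pole exactly for \(i\in A\).
The circle acts on the fiber over it through \(\xi_A\).
Hence \([E]\) is \eqref{eq:bundle}.

For \(R\subset\{1,\ldots,k\}\), let \(E_R\) be obtained in the same way after replacing \(\eta_i\) by \(0\) for \(i\notin R\).
Then \([E_R]\) is given by \eqref{eq:bundle} with \(Y(\xi_{A\cap R})\) in place of \(Y(\xi_A)\).
In the sum \(\sum_R(-1)^{|R|}[E_R]\) the terms with \(A\neq\{1,\ldots,k\}\) cancel, since adding an element \(i\notin A\) to \(R\) changes only the sign.
The remaining terms give \eqref{eq:difference}.
\end{proof}

\subsection{Almost complex representatives}

\begin{proposition}\label{prop:realize}
Let \(n\ge 2\), and let \(Z\in\Zc_n\) satisfy \(Z\ge0\).
\begin{enumerate}[label=(\roman*),ref=\roman*]
\item\label{realize:1} There is an almost complex \(S^1\)-manifold \(M\) with isolated fixed points such that \([M]=Z\).
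\item\label{realize:2} Assume that \(Z\neq0\), and that the weights of each monomial of \(Z\) have greatest common divisor \(1\).
Then \(M\) can be chosen connected, with an effective action.
\end{enumerate}
\end{proposition}
\begin{proof}
Write \(Z=[M]\), with \(M\) unitary and \(j\ge1\).
Suppose that two fixed points have the same complex tangent representation \(V\) and opposite signs.
On an invariant disc around a fixed point, the stable complex structure is determined up to equivariant homotopy by the tangent representation and the sign.
So discs around our two points can be identified with the two ends of the unitary handle \(D(V)\times[0,1]\).
Attaching this handle to \(M\times[0,1]\) replaces the two discs by \(S(V)\times[0,1]\), which has no fixed points.
Since \(Z\ge0\), after finitely many such steps all the signs are \(1\).

In the situation of \eqref{realize:2}, we next discard the components without fixed points.
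The action on each remaining component is effective, so it has free orbits.
Over a free orbit, an invariant complex structure is the same thing as a complex structure on one fiber, and up to homotopy this is an orientation.
We can therefore join two components by a unitary handle \(S^1\times D^{2n-1}\times[0,1]\), attached along free orbits with suitable orientations.
This makes \(M\) connected without changing the fixed points.

It remains to lower \(j\) to zero.
Give \(TM\) an invariant metric.
By polar decomposition we may assume that the complex structure \(J\) of \(TM\oplus\Rr^{2j}\) is orthogonal.
Let \(e,e'\) be the last two basis vectors of \(\Rr^{2j}\).
Then \(Je\) and \(e'\) are invariant unit sections of \(e^\perp=TM\oplus\Rr^{2j-1}\).
We claim that they are homotopic through such sections.

Choose an \(S^1\)-CW structure on \(M\), which exists by \cite{Il}, and construct the homotopy cell by cell.
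At a fixed point, the invariant unit vectors form a sphere \(S^{2j-2}\).
This sphere is connected if \(j\ge2\).
If \(j=1\), the two sections agree at the point because its sign is \(1\).
Any other cell has the form \(S^1/H\times D^i\) with \(H\) finite.
It lies in a component \(F\) of \(M^H\), and \(\dim F\ge i+1\).
Over \(F\), the \(H\)-invariant unit vectors of \(e^\perp\) form a bundle of spheres of dimension \(\dim F+2j-2\ge i+1\).
The obstruction to extending the homotopy over the cell lies in the \(i\)-th homotopy group of such a sphere, so it vanishes.
This proves the claim.

We may take the homotopy to be smooth.
It is then induced by a path \(g_t\) of equivariant orthogonal automorphisms of \(TM\oplus\Rr^{2j}\) fixing \(e\), with \(g_0=\mathrm{id}\) and \(g_1(Je)=e'\).
The complex structure \(g_1Jg_1^{-1}\) sends \(e\) to \(e'\).
It thus restricts to a complex structure on \(TM\oplus\Rr^{2j-2}\), with the same weights and signs.
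We conclude by induction on \(j\).
\end{proof}

\section{Central monomials}\label{sect:central}

\subsection{Absorbing negative coefficients}
We fix integers \(m\ge1\) and \(n\ge3m\).

\begin{definition}\label{def:central}
A monomial of degree \(n\) is \emph{central} if it occurs in an element \(Z\in\Zc_n\) such that \(Z\ge0\) and every monomial of \(Z\) has index in \([m,n-m]\).
We denote by \(\Nc\subset\Mc_n\) the subgroup generated by \(\Zc_n\) and the central monomials.
By (\ref{p:ring}), the set of central monomials and the group \(\Nc\) are stable under \(x_w\mapsto x_{dw}\) for each \(d\ne0\).
\end{definition}

\begin{lemma}\label{lemm:absorb}
Let \(F\in\Nc\).
Then \(F+G\in\Zc_n\) for some \(G\ge0\) all of whose monomials have index in \([m,n-m]\).
In particular, if \(F\ge0\) and all the monomials of \(F\) have index in \([m,n-m]\), then these monomials are central.
\end{lemma}
\begin{proof}
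Write \(F=Z+\sum_\mu c_\mu\mu\), with \(Z\in\Zc_n\) and each \(\mu\) central.
For each \(\mu\), choose an element \(Z_\mu\) as in (\ref{def:central}).
Then \(G=\sum_\mu(|c_\mu|Z_\mu-c_\mu\mu)\) has the required properties.
\end{proof}

\subsection{Dimension six}
In this subsection we take \(n=3\) and \(m=1\).

\begin{lemma}\label{lemm:dK}
Let \(d,a,b,a-b\) be nonzero integers with \(\gcd(d,a,b)=1\).
Then \(x_dK(a,b)\in\Nc\).
\end{lemma}
\begin{proof}
After conjugating, we may assume that \(d>0\).
Let \(\Lambda\) be the set of quadruples \((u,v,u',v')\) of positive integers such that \(u\equiv u'\) and \(v\equiv v'\) modulo \(d\), and such that \(x_dx_ux_{-v}\) and \(x_{-d}x_{u'}x_{-v'}\) are central.
The element \(S(d,1)\) shows that \((1,d+1,d+1,1)\in\Lambda\).

Let \((u,v,u',v')\in\Lambda\).
By \eqref{eq:bundle} with \(k=1\), the element \(x_dK(u,-v)+x_{-d}K(u',-v')\) lies in \(\Zc_3\).
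Adding the two central monomials and using \eqref{eq:mixed}, we obtain
\[
x_d(x_ux_{-u-v}+x_{u+v}x_{-v})+x_{-d}(x_{u'}x_{-u'-v'}+x_{u'+v'}x_{-v'})\in\Nc.
\]
These four monomials have index \(1\) or \(2\), so they are central by (\ref{lemm:absorb}).
This has two consequences.
First, \(x_dK(u,-v)\in\Nc\).
Second, \(\Lambda\) is stable under the two maps
\begin{equation}\label{eq:elementary}
(u,v)\mapsto(u,u+v),\qquad (u,v)\mapsto(u+v,v),
\end{equation}
applied to both pairs at once.

The maps \eqref{eq:elementary} generate the finite group \(\SL_2(\Zz/d)\), hence generate it as a monoid.
This group acts transitively on the pairs that generate \(\Zz/d\).
So there is \((u,v,u',v')\in\Lambda\) with \((u,-v)\equiv(a,b)\) modulo \(d\).
By \eqref{eq:difference} with \(k=1\), we have \(x_d\big(K(a,b)-K(u,-v)\big)\in\Zc_3\), and the lemma follows.
\end{proof}

\begin{definition}
A \emph{good triple} is a monomial \(x_{-w}x_bx_c\), or the conjugate of one, where \(w,b,c\) are positive integers and \(w\) does not divide \(\gcd(b,c)\).
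\end{definition}

\begin{proposition}\label{prop:good}
Every good triple is central.
\end{proposition}
\begin{proof}
By the last sentence of (\ref{def:central}), it suffices to treat \(x_{-w}x_bx_c\) when \(\gcd(w,b,c)=1\).
Then \(w\ge2\).
Lemma~(\ref{lemm:dK}) applied to \(x_{-w}K(c,b+c)\) gives
\[
x_{-w}x_bx_c+x_{-w}x_{b+c}x_{-b}\equiv x_{-w}x_{b+c}x_c \pmod{\Nc}.
\]
When \(b>w\), the same lemma applied to \(x_cK(-w,b-w)\) gives
\[
x_{-w}x_bx_c+x_cx_{b-w}x_{-b}\equiv x_{-w}x_{b-w}x_c \pmod{\Nc}.
\]
In both formulas the monomials on the left have index \(1\) or \(2\).
By (\ref{lemm:absorb}), they are central as soon as the monomial on the right is central.
So in proving that \(x_{-w}x_bx_c\) is central, we may replace \((b,c)\) by \((b+c,c)\), or by \((b-w,c)\) when \(b>w\).
The same holds with the roles of \(b\) and \(c\) exchanged, and all these replacements preserve \(\gcd(w,b,c)\).

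The replacements of the first kind are the maps \eqref{eq:elementary}.
As in the proof of (\ref{lemm:dK}), they allow us to reach \((b,c)\equiv(1,-1)\) modulo \(w\).
Those of the second kind then lead to \((b,c)=(1,w-1)\).
The resulting monomial occurs in \(S(1,w-1)\), so it is central.
\end{proof}

\subsection{Products}
We return to arbitrary \(m\ge1\) and \(n\ge3m\).

\begin{corollary}\label{cor:product}
A monomial of degree \(n\) that is divisible by a product of \(m\) good triples is central.
\end{corollary}
\begin{proof}
Write it as \(\tau_1\cdots\tau_m\,x_{v_1}\cdots x_{v_{n-3m}}\), with each \(\tau_i\) a good triple.
By (\ref{prop:good}), each \(\tau_i\) occurs in some \(Z_i\in\Zc_3\) such that \(Z_i\ge0\) and all the monomials of \(Z_i\) have index \(1\) or \(2\).
The element \(Z_1\cdots Z_m\,C(v_1)\cdots C(v_{n-3m})\) then satisfies the conditions of (\ref{def:central}).
\end{proof}

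\section{Induction on the index}\label{sect:induction}
We keep the integers \(m\ge1\) and \(n\ge3m\), and the group \(\Nc\) of (\ref{def:central}).

\subsection{Admissible monomials}

\begin{para}\label{p:s}
Set \(s_m=2\).
For \(l=m-1,\ldots,0\), choose successively an integer \(s_l\) such that the interval \([s_{l+1},s_l/2)\) contains at least \(n\) primes.
Thus \(s_0>\cdots>s_m\).
\end{para}

\begin{definition}\label{def:admissible}
A weight \(p\) of a monomial is a \emph{simple prime} if \(p\) is a positive prime number and no other weight of the monomial has absolute value \(p\).
For \(0\le l\le m\), a monomial of degree \(n\) is \emph{\(l\)-admissible} if:
\begin{enumerate}[label=(\roman*)]
\item its index is \(l\),
\item all its weights have absolute value \(\ge s_l\),
\item at least \(n-2l\) of its weights are simple primes.
\end{enumerate}
\end{definition}

\begin{para}
For \(F,F'\in\Mc_n\), we write \(F\sim F'\) if \(F+\overline{F}\equiv F'+\overline{F'}\) modulo \(\Nc\).
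This relation is compatible with addition.
Since \(\Nc\) is stable under conjugation, we have \(F\sim0\) for every \(F\in\Nc\).
\end{para}

The rest of this section is devoted to the following statement.

\begin{proposition}\label{prop:main}
Let \(0\le l\le m\).
Every \(l\)-admissible monomial \(\mu\) satisfies \(\mu\sim0\).
\end{proposition}

\subsection{Changing a positive weight}

\begin{lemma}\label{lemm:change}
Let \(0\le l<m\), and assume that \(\mu\sim0\) for every \((l+1)\)-admissible monomial \(\mu\).
Let \(\nu\) be a monomial of degree \(n-1\) and index \(l\).
Assume that its weights have absolute value \(\ge s_{l+1}\), and that at least \(n-2l\) of them are simple primes.
Then
\[
\nu x_c\sim\nu x_{c'}\qquad\text{for all integers } c,c'\ge s_{l+1}.
\]
\end{lemma}
\begin{proof}
Let \(d\) be a simple prime of \(\nu\), and write \(\nu=x_d\rho\) with \(\rho=x_{v_1}\cdots x_{v_{n-2}}\).
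We first show that
\begin{equation}\label{eq:rhoK}
\rho K(a,b)\sim0\qquad\text{whenever \(a,b,a-b\) are nonzero.}
\end{equation}

Suppose that \(a\) and \(-b\) both exceed every \(|v_i|\).
By \eqref{eq:mixed}, the three monomials of \(\rho K(a,b)\) have index \(l+1\).
Each of them keeps the simple primes of \(\rho\), of which there are at least \(n-2l-1\).
So they are \((l+1)\)-admissible, and \eqref{eq:rhoK} holds in this case.

For general \((a,b)\), apply \eqref{eq:difference} to the family \(K\), with \(\xi=(a,b)\) and \(\eta_i=\frac{v_i}{|v_i|}(N,-N)\) for a large integer \(N\).
It gives
\[
\sum_A(-1)^{|A|}\rho K(\xi_A)\in\Zc_n.
\]
When \(N\) is large enough, every \(\xi_A\) with \(A\neq\varnothing\) falls under the case just treated.
The only other term is \(\rho K(a,b)\), so \eqref{eq:rhoK} follows.

By \eqref{eq:KC} and \eqref{eq:rhoK}, we have \(\nu C(c+d)\sim\nu C(c)\) for every \(c>0\).
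This holds for each simple prime \(d\) of \(\nu\).
As \(n-2l\ge2\), there are two distinct such primes \(d\) and \(d'\).
Given \(c,c'>0\), we can find integers \(i,i'\ge0\) with \(c+id=c'+i'd'\).
Therefore
\[
\nu x_c+\nu x_{-c}\sim\nu x_{c'}+\nu x_{-c'}.
\]

Finally, let \(c\ge s_{l+1}\).
All but at most one of the simple primes of \(\nu\) remain simple in \(\nu x_{-c}\).
So this monomial is \((l+1)\)-admissible, and \(\nu x_{-c}\sim0\).
The same applies to \(c'\), which proves the lemma.
\end{proof}

\subsection{Comparison with a product of spheres}

\begin{proof}[Proof of (\ref{prop:main})]
We use descending induction on \(l\).

An \(m\)-admissible monomial has \(m\) negative weights and at least \(2m\) positive ones, of which at least \(m\) are simple primes.
We can thus form \(m\) disjoint triples, each consisting of a negative weight \(-w\), a simple prime \(p\), and another positive weight.
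Since \(w\ge2\) and \(w\neq p\), these triples are good.
By (\ref{cor:product}) the monomial is central.
This settles the case \(l=m\).

Now let \(l<m\), and let \(\mu\) be \(l\)-admissible.
Set \(t=n-3l\), so that \(t\ge3(m-l)\ge3\).
Write
\[
\mu=\prod_{i=1}^l\big(x_{-w_i}x_{c_i}x_{q_i}\big)\cdot\prod_{k=1}^tx_{r_k},
\]
where \(w_i,c_i>0\), and the \(n-2l\) weights \(q_i,r_k\) are simple primes.
Choose successively distinct primes \(p_1,\ldots,p_l\) in \([s_{l+1},s_l/2)\) such that \(w_i-p_i\notin\{r_1,\ldots,r_t\}\).
This is possible by (\ref{p:s}), because fewer than \(n\) primes are excluded at each step.
Note that \(w_i-p_i>s_l/2>s_{l+1}\).

We apply (\ref{lemm:change}) repeatedly.
First we replace each \(c_i\) by \(p_i\), one at a time.
During these steps, the \(n-2l\) weights \(q_i,r_k\) stay in place and remain simple primes.
Then we replace each \(q_i\) by \(w_i-p_i\), one at a time.
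During these steps, the \(n-2l\) weights \(p_i,r_k\) stay in place and are simple primes.
So the lemma applies at every step, and we obtain
\[
\mu\sim\mu',\qquad\text{where}\quad
\mu'=\prod_{i=1}^l\big(x_{-w_i}x_{p_i}x_{w_i-p_i}\big)\cdot\prod_{k=1}^tx_{r_k}.
\]

Consider the element
\[
W=\prod_{i=1}^lS(p_i,w_i-p_i)\cdot\prod_{k=1}^tC(r_k)\in\Zc_n.
\]
Its \(2^{l+t}\) terms are obtained from \(\mu'\) by conjugating some of the \(l\) cubic factors and some of the \(t\) linear factors.
Complementary choices give conjugate terms, so the terms fall into pairs, one of which is \(\{\mu',\overline{\mu'}\}\).
It suffices to show that each of the other pairs contains a term \(\tau\sim0\).
Indeed, it will then follow that \(\mu'+\overline{\mu'}\equiv W\equiv0\) modulo \(\Nc\).

In such a pair, choose a term \(\tau\) having \(f\) conjugated cubic factors and \(g\) conjugated linear factors, with \(g\le t/2\).
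Its index is \(j=l+f+g\), and \(j>l\).
Observe that each cubic factor is a good triple, whether conjugated or not.
We distinguish three cases.

\emph{Case 1: \(j\le m\).}
The weights of \(\tau\) have absolute value \(\ge s_{l+1}\ge s_j\).
The primes \(p_i,r_k\) in the factors that were not conjugated are simple, and their number is
\[
n-2l-f-g=n-l-j\ge n-2j.
\]
So \(\tau\) is \(j\)-admissible, and \(\tau\sim0\) by induction.

\emph{Case 2: \(g\ge m-l\).}
Among the \(t\ge3(m-l)\) linear factors, at least \(m-l\) have negative weight.
At least \(m-l\) have positive weight, because \(t-g\ge g\).
So we can form from them \(m-l\) disjoint triples, each containing weights of both signs.
These triples are good, since the \(r_k\) are distinct primes.
Together with the cubic factors we have \(m\) good triples, and \(\tau\) is central by (\ref{cor:product}).

\emph{Case 3: \(j>m\) and \(g<m-l\).}
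Set \(h=m-l-g\), so that \(0<h<f\).
The number of linear factors of positive weight is
\[
t-g\ge3(m-l)-g=2g+3h.
\]
Combine each of the \(g\) negative linear factors with two positive ones.
This gives \(g\) good triples.
Next take \(h\) of the conjugated cubic factors \(x_{w_i}x_{-p_i}x_{p_i-w_i}\), and combine each of them with three further positive linear factors \(x_r,x_{r'},x_{r''}\).
The product can be written as
\[
\big(x_{-p_i}x_{w_i}x_r\big)\big(x_{p_i-w_i}x_{r'}x_{r''}\big).
\]
Both triples are good, because \(p_i\) does not divide \(r\), while \(w_i-p_i\ge2\) and \(\gcd(r',r'')=1\).
With the remaining \(l-h\) cubic factors, we have found \(g+2h+(l-h)=m\) disjoint good triples.
Again \(\tau\) is central by (\ref{cor:product}).
\end{proof}

\section{Conclusion}\label{sect:conclusion}

\subsection{Prescribed weights}

\begin{theorem}\label{th:general}
Let \(m\ge1\) and \(n\ge3m\).
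Let \(\mu_1,\ldots,\mu_k\) be monomials of degree \(n\), each of which is \(l\)-admissible for some \(l<m\).
Then there is a connected almost complex \(S^1\)-manifold \(M\) of dimension \(2n\), with an effective action and isolated fixed points, such that
\[
[M]=\sum_{i=1}^k(\mu_i+\overline{\mu_i})+G,
\]
where \(G\ge0\), and the indices of the monomials of \(G\) are exactly \(m,\ldots,n-m\).
\end{theorem}
\begin{proof}
The element \(F=\sum_i(\mu_i+\overline{\mu_i})\) lies in \(\Nc\) by (\ref{prop:main}).
By (\ref{lemm:absorb}) and (\ref{prop:realize}.\ref{realize:1}), there is an almost complex \(S^1\)-manifold with fixed point data \(F+G_1\), where \(G_1\ge0\) involves only indices in \([m,n-m]\).

The action on a connected component is effective if and only if the weights at any one of its fixed points have greatest common divisor \(1\).
Each \(\mu_i\) has two distinct primes among its weights.
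So discarding the components on which the action is not effective leaves fixed point data \(F+G_2\), with \(G_2\ge0\) and \(G_1-G_2\ge0\).

Set \(G=G_2+S(1,1)^m\,C(1)^{n-3m}\).
The indices of the monomials of the last summand are exactly \(m,\ldots,n-m\), and each of these monomials has a weight \(\pm1\).
The statement follows by applying (\ref{prop:realize}.\ref{realize:2}) to \(F+G\).
\end{proof}

\begin{para}
Take \(m=\lfloor n/3\rfloor\) and \(s=s_0\).
A tuple as in Theorem~\ref{th:weights} with \(l\) negative entries defines an \(l\)-admissible monomial.
Thus Theorem~\ref{th:weights} is a special case of (\ref{th:general}).
\end{para}

\subsection{Prescribed indices}

\begin{para}
Fix \(n\) distinct primes \(\ge s_0\).
For each \(l<m\), change the signs of \(l\) of them, and take \(a_l\) copies of the resulting tuple.
Applying Theorem~\ref{th:weights} to this family of tuples proves Theorem~\ref{th:main}.
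\end{para}

\begin{para}
Let \(I\subset\{0,\ldots,n\}\) be as in Corollary~\ref{cor:main}.
For \(l<m\), set \(a_l=1\) if \(l\in I\), and \(a_l=0\) otherwise.
Theorem~\ref{th:main} then provides an action with index set \(I\).
When \(n\ge6\) we have \(m\ge2\), so the set \(\{0\}\cup\{m,\ldots,n-m\}\cup\{n\}\) is not an interval.
This proves Corollary~\ref{cor:main}.
\end{para}

\end{document}
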